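\documentclass[aps,prd,nofootinbib,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{An exact first law for Rindler horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first law of the Rindler horizon is known as a statement of perturbation theory. We show that it has an exact form in asymptotically flat spacetimes. The horizons of two accelerated observers meet on a common surface. The area gained by one horizon, minus the area gained by the other, equals $8\pi G$ times the total boost energy. There is no small parameter, and caustics, black holes and gravitational radiation are allowed. Each area gain taken alone diverges with the logarithm of the size of the horizon patch. We find the coefficient, which is exactly quadratic in the ADM mass. As an application we compute the order $G^2$ correction to the usual first law for a body of any compactness.
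\end{abstract}

\maketitle

\section{Introduction}

The laws of black hole mechanics tie the growth of a horizon to the energy that crosses it \cite{Hawking71,HH,BCH}. The horizon of an observer with acceleration $\kappa$ obeys a similar law,
\begin{equation}
\Delta A=\frac{8\pi G}{\kappa}\,E_R\,,\label{old}
\end{equation}
where $E_R$ is the Rindler energy. Jacobson and Parentani \cite{JP} pointed out that caustics threaten this relation. Amsel, Marolf and Virmani \cite{AMV} showed that it holds for weak perturbations if the area is measured from the bifurcation surface and no caustic lies to its future. Bianchi and Satz \cite{BS} derived it from the deflection of light, at first order in $G$. For a body of mass $M$ and size $R$ at distance $\ell$ from the horizon they require $GM\ell\ll R^2$. They leave open the next order in $G$ and the case of higher curvature theories.

Several results go beyond this regime. Smooth horizons have been treated at second order in a perturbation \cite{HWZ}. For a point mass falling into a black hole, Hamerly and Chen \cite{HC} accounted for the leading area increase with the caustic included. Emparan and Mart\'inez \cite{EM} constructed the Rindler horizon of the Schwarzschild metric exactly. There are also nonlinear balance laws, obtained by integrating the Raychaudhuri equation \cite{JP,FS,CF} or by working with quasi-local horizons \cite{APS}. In these the energy is built from fields on the dynamical horizon itself. Areas of acceleration horizons have been compared between stationary solutions \cite{HHR,DRT}, and areas near null infinity have been related to radiated energy \cite{KRS,Bousso}. To our knowledge, no exact relation is known between the growth of a Rindler horizon in a general process and a conserved charge.

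In this paper we derive such a relation. We consider the right and left horizons together and prove that
\begin{equation}
\Delta A_+-\Delta A_-=8\pi G\,K\,,\label{intro}
\end{equation}
where $K$ is the boost charge at spatial infinity. Equation (\ref{old}) is the first-order limit of (\ref{intro}) when all the matter is on the right. Two known ideas lie behind the proof. The first is that the two-sided boost generator is better behaved than its halves, as in quantum field theory \cite{BW} and perturbative gravity \cite{CPW,FS}. The second is that distant light rays can constrain a strong-field interior \cite{PSW}. What we add is that the difference in (\ref{intro}) is fixed by distant rays alone, and that their nonlinear deflections cancel between the two horizons.

Section II sets out the assumptions and studies distant rays. The first and second laws are proved in section III, and section IV treats a single horizon. Sections V--VII give a physical picture, the second-order law, and the range of validity.

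Spacetime is four-dimensional and smooth, with signature $(-+++)$ and $c=1$. Far away we use Cartesian coordinates $(t,\vec x)$, with $r=|\vec x|$, $u=t-r$ and angles $\theta^A$. In estimates lengths are measured in a fixed unit, and $\langle u\rangle=\sqrt{1+u^2}$. The constants in $O(\cdot)$, $\lesssim$ and $\asymp$ may depend on the spacetime and the observers, but not on the size $b$ of the horizon patch.

\section{Area of Rindler horizons in nonlinear gravity}

\subsection{The far field}

Two accelerated world-lines end at points $p_\pm$ of future null infinity. These have retarded times $u_\pm$ and directions $\vec n_\pm$ making an angle $\psi>0$. The usual right and left observers have $\psi=\pi$. We need bounds on the metric only in the far region
\begin{equation}
\mathcal U=\{r\ge r_0,\;u\le u_1,\;t\ge -V_0\,r\}\,,
\end{equation}
where $u_1>u_\pm$, $\cos(\psi/2)<V_0<1$, and $r_0$ is as large as we like. There we write
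\begin{equation}
g=\eta+h\,,\quad h=h^M+\gamma\,,\quad h^M=\frac{2GM}{r}\,du^2\,.
\end{equation}
The metric $g_M=\eta+h^M$ is the Schwarzschild solution. We make two assumptions, for some $0<\delta<1$.

(A) In the coordinates $(u,r,\theta^A)$ we have the null gauge $\gamma_{rr}=\gamma_{rA}=0$. The components of $\gamma$ in the frame $(\partial_u,\partial_r,r^{-1}\partial_A)$ are $O(r^{-1}\langle u\rangle^{-\delta})$. They remain so after applying up to two of the operators $\langle u\rangle\partial_u$, $r\partial_r$, $\partial_A$.

(B) The Einstein equations hold in $\mathcal U$, and
\begin{equation}
T_{\mu\nu}=O(r^{-3}\langle u\rangle^{-1-\delta})\label{Tbound}
\end{equation}
in the boosted frame
\begin{equation}
e(\Lambda)=(\Lambda^{-1}\partial_u,\;\Lambda\,\partial_r,\;r^{-1}\partial_A)
\end{equation}
with $\Lambda=\sqrt{r/\langle u\rangle}$.

These conditions allow radiation of any amplitude, including a matter flux $T_{uu}\sim r^{-2}$. For example, take a vacuum spacetime that is Kerr near spatial infinity, as in \cite{CS}, and has a smooth null infinity up to $u_1$. It satisfies (A) and (B) in a Bondi rest frame with no shear at early times.

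\subsection{The boost energy}

Let $k_\pm=(1,\vec n_\pm)$. In flat space the two horizons are the null planes $k_\pm\cdot x=-u_\pm$, which meet on a plane $\mathcal B_0$. We use coordinates
\begin{equation}
x=x_*+v_+k_++v_-k_-+y\,,\qquad y\cdot k_\pm=0\,,
\end{equation}
where $x_*$ is the point of $\mathcal B_0$ in the span of $k_\pm$. The boost that fixes $\mathcal B_0$ is
\begin{equation}
\chi=v_+k_+-v_-k_-\,.
\end{equation}

Multiply $h$ by a smooth function of $r$ that vanishes inside a large fixed radius and equals one further out. For this cut-off field define
\begin{equation}
\tau_{\mu\nu}=\frac{1}{8\pi G}\,G^{(1)}_{\mu\nu}[h]\,,\qquad\partial^\mu\tau_{\mu\nu}\equiv0\,,
\end{equation}
where $G^{(1)}_{\mu\nu}$ is the linearized Einstein tensor. Far away, $\tau_{\mu\nu}$ is the energy-momentum of matter and gravity to all orders \cite{Weinberg}.

The tensor $\tau_{\mu\nu}$ also obeys (\ref{Tbound}). To see this, fix a point at radius $\bar r$, freeze $\Lambda$ at its value there, and use the coordinates $(\Lambda u,r/\Lambda,\bar r\theta^A)$. Then $\eta$ and its inverse are bounded, and $h^M=O(1/r)$. We still have $\gamma=O(r^{-1}\langle u\rangle^{-\delta})$, because the components that the boost would amplify vanish. Each derivative costs at most a factor $(r\langle u\rangle)^{-1/2}$. Now $h^M$ solves both the full and the linearized vacuum equations. Hence every term of $\tau-T$ has two derivatives, one factor of $\gamma$ and at least one more factor of $h$, which gives the bound.

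The total boost energy is
\begin{equation}
K=\int_{t=0}\tau_{t\nu}\chi^\nu\,d^3x\,.\label{K}
\end{equation}
The integrand is $O(r^{-3-\delta})$ for $|t|\le V_0r$. So the integral converges, and the hyperplane may be tilted within that region. The integrand is also a divergence, so $K$ is a surface integral at spatial infinity and does not depend on the cut-off. The Poincar\'e charges \cite{Weinberg} are $P^\mu=\int\tau^{t\mu}d^3x=(M,\vec0)$ and $J^{\mu\nu}=\int(x^\mu\tau^{t\nu}-x^\nu\tau^{t\mu})d^3x$. In terms of them,
\begin{equation}
K=\frac{M(u_+-u_-)+J_{\mu\nu}k_-^\mu k_+^\nu}{1-\cos\psi}\,.\label{KPJ}
\end{equation}
If $\mathcal B_0$ is the plane $t=x=0$, then $K=\int x\,\tau_{tt}\,d^3x$. Thus $\kappa K$ is the right Rindler energy minus the left one.

\subsection{Deflection of distant light rays}

We study rays with impact parameter of order $b$, for large $b$. Use the coordinates $X=(U,\rho,\theta^A)$, with $U=u/b$ and $\rho=b/r$. Light rays are null geodesics of
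\begin{equation}
r^{-2}g=-\rho^2(1-2\epsilon\rho)\,dU^2+2\,dUd\rho+d\Omega^2+\tilde\gamma\,,\label{conf}
\end{equation}
where $\epsilon=GM/b$ and $\tilde\gamma=r^{-2}\gamma$. The points $p_\pm$ lie at $\rho=0$. We discuss $p_+$; the other case is the same.

Label the straight ray $x_*+\beta+vk_+$ by the value $y=\beta$ at which it crosses $\mathcal B_0$. Let $qb$ be its impact parameter about $r=0$. With an affine parameter $s$ running back from $p_+$, this ray $X_0(s)$ is
\begin{equation}
\rho=\frac{\sin qs}{q}\,,\quad U=\frac{u_+}{b}-q\tan\frac{qs}{2}\,,\quad\angle(\vec x,\vec n_+)=qs\,.
\end{equation}
The \emph{ray aimed at $p_+$ with label $\beta$} is the geodesic $X(s)$ of (\ref{conf}) that has the same position and tangent at $s=0$. We call it $X_M(s)$ when $\gamma=0$.

Take $q\asymp1$, and an arc on which $t/r$ stays above a constant larger than $-V_0$. Inside a narrow cone $|X-X_0(s)|\le\text{const}\cdot s$ we have $\rho\asymp s$ and $\langle u\rangle\gtrsim bs$. Up to sign, the nonzero components of $\tilde\gamma$ are the frame components in (A) times $1$, $\rho$ or $\rho^2$. Therefore
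\begin{equation}
|\partial_X^j\tilde\gamma|\lesssim\omega\,s^{1-\delta-j}\,,\qquad\omega=b^{-1-\delta}\,,\quad j\le2\,.
\end{equation}
Write the geodesic equation as $X''=F_M(X,X')+F_\gamma(X,X')$. The Schwarzschild term $F_M$ is smooth in its arguments and in $\epsilon$, while
\begin{equation}
|F_\gamma|+|\partial_{X'}F_\gamma|+s\,|\partial_XF_\gamma|\lesssim\omega\,s^{-\delta}\,.\label{force}
\end{equation}

Two curves starting at $p_+$ obey $|X_1-X_2|\le s\sup|X_1'-X_2'|$, with the supremum taken over $[0,s]$. As an equation for $X'$, the geodesic equation thus has a Lipschitz constant $\lesssim1+\omega s^{-\delta}$, which is integrable. Picard iteration gives a unique solution, and it stays in the cone. Apply Gronwall's inequality to this equation and to its derivative with respect to $\beta/b$. It shows that $X_M-X_0=O(1/b)$ and $X-X_M=O(\omega)$, together with their first derivatives in $s$ and $\beta/b$.

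Let $X^{(1)}[\gamma]$ be the deflection caused by $\gamma$ in linear theory on flat space. By (\ref{force}), $X-X_M$ solves the same linear equation up to a source $O(\omega b^{-1}s^{-\delta})$. Hence
\begin{equation}
X=X_M+X^{(1)}[\gamma]+O(b^{-2-\delta})\,.\label{rays}
\end{equation}

For bounded labels the same iteration works on a short interval near $s=0$, with $b$ fixed and $|\partial^j\tilde\gamma|\lesssim s^{1-j}$. It gives $X-X_0=O(s^2)$, and the same for the $\beta$-derivative. The metric on a cross-section of the beam is then $d\beta^2+O(1/r)$. So the area density $a$ of the beam, per unit $d^2\beta$, tends to $1$. The asymptotic area of a bundle of rays is the Euclidean area of its set of labels.

\subsection{Areas of the two horizons}

The Rindler horizons are the boundaries of the causal pasts of $p_\pm$ \cite{JP}. Their intersection is the bifurcation surface:
\begin{equation}
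H_\pm=\partial J^-(p_\pm)\,,\qquad\mathcal B=H_+\cap H_-\,.
\end{equation}
Our last assumption is the analogue of the predictability hypothesis in the black hole area theorem.

(C) The coordinate $t$ extends to a time function on spacetime. Every point of $H_\pm$ lies on a ray aimed at $p_\pm$.

The horizons need not be smooth, and generators may join them at any time. In the Appendix we show that the distant rays found above generate $H_\pm$ from a neighborhood of $\mathcal B_0$ onward. We also show that every ray aimed at $p_\pm$ is a generator at late times.

Fix a large $y$, with $|y|\asymp b$. We look for a ray of each family such that the two meet at transverse position $y$. This gives six equations for the labels $\beta_\pm$ and the two parameters $s$. In flat space the solution has $\beta_\pm=y$, and it is nondegenerate because the two null planes are transverse. The implicit function theorem then gives an outer sheet of $\mathcal B$, which is a graph $v_\pm(y)$. By (\ref{rays}) its generators have labels
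\begin{equation}
\beta_\pm(y)=\beta^M_\pm(y)+\beta^{(1)}_\pm[\gamma](y)+O(b^{-1-\delta})\,.\label{labels}
\end{equation}
Here $\beta^M_\pm-y=O(1)$ and $\beta_\pm-\beta^M_\pm=O(b^{-\delta})$, together with their first derivatives in $y/b$. The same bounds hold for $v^M_\pm$ and $v_\pm-v_\pm^M$.

Choose a smooth bounded convex domain $D$ containing $y=0$ in its interior. Let $C_b$ be the loop in the outer sheet above the boundary of $bD$. Let $\mathcal B_b$ be what is left of $\mathcal B$ when the sheet outside $C_b$ is removed. The generators through $C_b$ bound a patch of each horizon, with asymptotic area
\begin{equation}
A_\pm(b)=\frac12\oint_{C_b}\beta_\pm\times d\beta_\pm\,.\label{Aloop}
\end{equation}
The area gained by the patch is
\begin{equation}
\Delta A_\pm(b)=A_\pm(b)-\text{Area}(\mathcal B_b)\,.\label{gain}
\end{equation}
This includes the area of generators that join later than $\mathcal B$. When there are none, it is the growth of a fixed beam, as in \cite{BS}. Whenever we use (\ref{gain}) we take $\mathcal B_b$ to be piecewise smooth and of finite area.

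Inserting (\ref{labels}) into (\ref{Aloop}), we obtain
\begin{equation}
A_\pm=A^M_\pm+A^{(1)}_\pm[\gamma]+O(b^{-\delta})\,.\label{Aexp}
\end{equation}
Here $A^M_\pm$ is the exact Schwarzschild value and $A^{(1)}_\pm$ is the first variation about flat space.

\section{The exact first law and the second law}

The area of $\mathcal B_b$ depends on the strong-field region, but it cancels from the difference $\Delta A_+-\Delta A_-=A_+-A_-$. We compute this difference in three steps.

\emph{The nonlinear terms cancel.} By (\ref{conf}),
\begin{equation}
A^M_+-A^M_-=b^2f(\epsilon,\,u_+/b,\,u_-/b)\,,
\end{equation}
where $f$ is smooth and vanishes at $\epsilon=0$. The spatial reflection that exchanges $\vec n_+$ and $\vec n_-$ is an isometry of $g_M$, and it leaves $y$ fixed. For $u_\pm=0$ it exchanges the two horizons, so $f(\epsilon,0,0)=0$ for every $\epsilon$. By Taylor's theorem, $f$ differs from its part linear in $\epsilon$ by $O(\epsilon^2/b)=O(b^{-3})$. Combining this with (\ref{Aexp}),
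\begin{equation}
A_+-A_-=A^{(1)}_+[h]-A^{(1)}_-[h]+O(b^{-\delta})\,.\label{step1}
\end{equation}

\emph{The linear term is a flux.} The right side of (\ref{step1}) involves $h$ only along the distant boundary rays. We may therefore evaluate it with the cut-off field, which we treat as an infinitesimal perturbation. Let $\alpha$ be the first variation of $a$. The linearized Raychaudhuri equation is $d^2\alpha/dv^2=-8\pi G\,\tau_{\mu\nu}k^\mu k^\nu$, and $\alpha\to0$ as $v\to\infty$. Integrating twice gives the formula of \cite{BS},
\begin{equation}
A^{(1)}_\pm-A^{(1)}_{\mathcal B}=8\pi G\!\int_{bD}\!\!d^2y\!\int_0^\infty\!\!dv\,v\,\tau_{\mu\nu}k_\pm^\mu k_\pm^\nu\,.\label{linear}
\end{equation}
The variation $A^{(1)}_{\mathcal B}$ of the initial area is the same for both signs. On the two flat horizons $\chi=\pm vk_\pm$. Subtracting, we find that (\ref{step1}) is $8\pi G$ times the total flux of the conserved current $\tau^{\mu}{}_\nu\chi^\nu$ through the two flat half-horizons over $bD$, up to $O(b^{-\delta})$.

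\emph{The flux is the charge.} Apply Gauss's theorem in the region
\begin{equation}
W_+=\{y\in bD,\;\;0\le-v_-\le v_+,\;\;|v_+v_-|\le b^2\}\,.
\end{equation}
It lies in $u\le u_+$, and its far part lies in $\mathcal U$. Its boundary consists of the right half-horizon, a piece of the hyperplane $\Sigma=\{v_++v_-=0\}$, and the walls $y\in\partial(bD)$ and $|v_+v_-|=b^2$. We must bound the flux through the walls.

On the walls $(x-x_*)^2\asymp b^2$. It follows that $r\asymp b+v_+$ and $r\langle u\rangle\gtrsim b^2$. Set $\Lambda=r/b$. Passing from the frame in (B) to $e(\Lambda)$ multiplies the components of $\tau$ by at most a constant times $r\langle u\rangle/b^2$. In this frame, then,
\begin{equation}
\tau_{\mu\nu}=O(b^{-2}r^{-2}\langle u\rangle^{-\delta})=O(b^{-4-\delta}\Lambda^{\delta-2})\,.\label{wall}
\end{equation}
The angle between $\vec x$ and $\vec n_+$ is $O(1/\Lambda)$. So the vectors $\Lambda k_+$, $\Lambda^{-1}k_-$ and $\partial_y$ have bounded components in $e(\Lambda)$, and (\ref{wall}) holds for them too.

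Divide the walls into pieces on which $\Lambda\asymp2^j$, with $j\ge0$. A boost along $\chi$ by the factor $2^{-j}$ takes the $j$-th piece into a box of size $O(b)$. There the piece has volume $O(b^3)$, the vector $\chi$ is $O(b)$, and the Cartesian components of $\tau$ obey (\ref{wall}). Its flux is therefore $O(b^{-\delta}2^{j(\delta-2)})$, and the sum over $j$ is $O(b^{-\delta})$. The same bound shows that the flux through a cap at constant $v_+$ vanishes as $v_+\to\infty$.

The argument applies equally with $+$ and $-$ exchanged. The two pieces of $\Sigma$ cover all of it except a region at $r\gtrsim b$, which contributes $O(b^{-\delta})$ to $K$. We have proved the Exact First Law: under assumptions (A)--(C),
\begin{equation}
\boxed{\;\Delta A_+(b)-\Delta A_-(b)=8\pi G\,K+O(b^{-\delta})\,.\;}\label{first}
\end{equation}
The remainder comes only from the finite size of the patch. The limit $b\to\infty$ is (\ref{intro}), for any shape $D$. It is taken in a fixed spacetime, with no expansion in $G$.

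The Second Law follows by Hawking's argument \cite{Hawking71,JP}. Suppose that $R_{\mu\nu}k^\mu k^\nu\ge0$ for all null $k$. Along a generator $\sqrt a$ is positive, is concave in the affine parameter, and tends to $1$. Hence $a\le1$. A generator of $H_+$ meets $\mathcal B$ at most once. Otherwise a segment of it would lie in the achronal set $H_-$, and it would have to continue to $p_-$. Rays with labels outside the loop $\beta_+(C_b)$ already meet $\mathcal B$ on the outer sheet. So $\mathcal B_b$ is covered by rays with labels inside this loop, and its area is at most $A_+(b)$. The same holds for $H_-$, and therefore
\begin{equation}
\Delta A_\pm(b)\ge0\,.
\end{equation}

\section{A single horizon: infrared analysis}

We now ask whether $\Delta A_+$ has a limit by itself. Consider the increment $\Delta A_+(\lambda b)-\Delta A_+(b)$, with $1\le\lambda\le2$. It involves only an annulus in the outer sheet and the distant rays through it.

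The slopes of the graph $v_\pm(y)$ enter the metric of the annulus only when multiplied by $h$ or by each other. Its area therefore has an expansion of the form (\ref{Aexp}), and so does the increment. By (\ref{linear}), the term linear in $\gamma$ is a flux through the flat horizon over the annulus. The bound (\ref{wall}) applies there and makes this flux $O(b^{-\delta})$.

The Schwarzschild term is $b^2$ times a smooth function of $(\epsilon,u_\pm/b)$. This function has no term of order $\epsilon^0$, and none of order $\epsilon$ because $G^{(1)}_{\mu\nu}[h^M]=0$. Up to $O(1/b)$, we need only its $\epsilon^2$ term at $u_\pm=0$.

Consider a Schwarzschild ray of unit energy, and write $\beta$ for its impact parameter. Let $w$ be the affine parameter, chosen to equal $\vec n\cdot\vec x$ when $M=0$. The principal axes of the beam satisfy
\begin{equation}
\ddot j_{1,2}=\pm\frac{3GM\beta^2}{r^5}\,j_{1,2}\,,\qquad j_{1,2}(\infty)=1\,.
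\end{equation}
Hence $a=j_1j_2$ obeys $\ddot a=2\dot j_1\dot j_2$. At lowest order $r^2=w^2+\beta^2$, and
\begin{equation}
\dot j_{1,2}=\mp\frac{GM}{\beta^2}\,(2-3\zeta+\zeta^3)\,,\qquad\zeta=\frac wr\,.
\end{equation}
Two more integrations give
\begin{equation}
1-a=\frac{2G^2M^2}{\beta^2}\,\Phi\Big(\frac w\beta\Big)\Big[1+O\Big(\frac{GM}{r}\Big)\Big]\,,\label{a2}
\end{equation}
uniformly for $w/\beta$ bounded below. The function $\Phi(z)$ solves $\Phi''=(2-3\zeta+\zeta^3)^2$, with $\zeta=z/\sqrt{1+z^2}$, and vanishes at $+\infty$. It is positive and decreasing. Explicitly,
\begin{align}
\Phi(z)={}&4z^2-4z\sqrt{1+z^2}+\frac{2+z^2}{8(1+z^2)}\nonumber\\
&+\frac{15}{8}\,z\Big(\frac\pi2-\arctan z\Big)\,.
\end{align}

Let $\Gamma=1/\sin(\psi/2)$. This is the Lorentz factor of the system along the plane $\mathcal B_0$. For $u_\pm=0$ the straight rays cross that plane at $z=\sqrt{\Gamma^2-1}\,\cos\varphi$, where $\varphi$ is the azimuth of the label. The increment is the integral of (\ref{a2}) over the annulus, which is $4\pi G^2M^2\,\overline{\Phi}\,\ln\lambda$. The bar denotes the average over $\varphi$. Terms odd in $z$ drop out, and
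\begin{gather}
\overline{z^2}=\tfrac12(\Gamma^2-1)\,,\qquad\overline{(1+z^2)^{-1}}=\Gamma^{-1}\,,\nonumber\\
\overline{z\arctan z}=\Gamma-1\,.
\end{gather}
The errors $O(b^{-\delta})$ are summable over successive doublings of $b$. Thus there are finite constants $\mathcal A_\pm$ such that
\begin{align}
\Delta A_\pm(b)={}&\frac\pi2\Big(16\Gamma^2-15\Gamma+\frac1\Gamma\Big)G^2M^2\ln b\nonumber\\
&+\mathcal A_\pm+O(b^{-\delta})\,,\label{log}
\end{align}
and $\mathcal A_+-\mathcal A_-=8\pi GK$. For opposite observers the coefficient is $\pi G^2M^2$. It receives no correction at any order in $G$, and it is insensitive to spin and radiation.

It follows that (\ref{old}), with a finite energy, cannot be exact for a whole horizon when $M\ne0$. The divergence found in \cite{JP} is a different one. It arises from following the horizon to the infinite past, and it is removed by starting at $\mathcal B$ \cite{AMV}. The logarithm survives that choice.

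\section{Physical picture}

Imagine a very large ring of lamps. Each lamp sends one ray to the right and one to the left, aimed so that both beams end up collimated. Gravity bends the rays inward, so they must be aimed slightly outward, and both beams end up wider than the ring. The beam that passes the center of mass has to be opened more. The first law states that the difference of the final cross-sections measures the mass moment about the plane of the ring.

For a Schwarzschild field this is easy to check. A ray at radius $r$, and at angle $\phi$ from its final direction, has impact parameter
\begin{equation}
\beta=r\sin\phi+GM\,\frac{(1-\cos\phi)^2}{\sin\phi}+O\Big(\frac{G^2M^2}{r}\Big)\,.
\end{equation}
Put the mass at a distance $\ell$ to the right of a ring of radius $b$. Then $\phi_\pm\simeq\pi/2\pm\ell/b$, and the last term is the same for both beams at leading order. So $\beta_+-\beta_-\simeq4GM\ell/b$, and $\pi(\beta_+^2-\beta_-^2)\to8\pi GM\ell$.

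The rays inside the ring play no part in this measurement. They decide how the gain is shared between expansion and new generators. In the plunge studied in \cite{HC}, for instance, each supplies one half. The outline of the beam fixes the final area, much as Gauss's law fixes a charge.

\section{An example: the law at second order}

The exact law lets us find the growth of a strongly distorted horizon by studying a weakly distorted one. Take $\vec n_\pm=\pm\hat x$ and $u_\pm=\pm\ell$, so that $\mathcal B_0$ is the plane $t=0$, $x=-\ell$. Let $D$ be the unit disc, and let $0<GM\ll\ell$. We suppose that

(i) $g=g_M$ for $r\ge|t|+\ell/2$, in the same coordinates;

(ii) $\mathcal B$ lies within $|t|,|x+\ell|\le d$, for some $d\ll\ell$.

The system may collapse or radiate as it crosses $H_+$. By (i) and (\ref{KPJ}), $K=M\ell$.

We first identify $H_-$ in the slab $|t|,|x+\ell|\le\ell/8$. The light cones of $g_M$ lie inside those of $\eta$. A causal curve from the slab can therefore leave region (i) only through $u=-\ell/2$, after which it cannot reach $p_-$. So the generators of $H_-$ in the slab are weakly deflected Schwarzschild rays. These do not cross, and by the argument of the Appendix all of them are generators.

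Each of these rays is inside $J^-(p_+)$ at $t=-\ell/10$ and outside it at $t=\ell/10$. This holds for distant rays, and it extends to all by continuity, since $\mathcal B$ has no points at those times. Thus $\mathcal B$ is a complete cross-section of the left beam, at $w=\ell+O(d+GM)$.

We can now integrate (\ref{a2}). Since $\Phi$ is monotonic, the result lies between the values obtained for constant $w=\ell\pm O(d+GM)$. For $w=\ell$ it is $4\pi G^2M^2\int_{\ell/b}^\infty\Phi(z)\,dz/z$. A primitive of $\Phi/z$ is
\begin{align}
&2z^2-2z\sqrt{1+z^2}-2\,\text{arsinh}\,z+\tfrac14\ln z\nonumber\\
&\quad+\tfrac78\ln(1+z^2)+\tfrac{15}8\,z\big(\tfrac\pi2-\arctan z\big)\,,
\end{align}
which tends to $\frac78-2\ln2$ at infinity. The error term in (\ref{a2}) contributes $O(G^3M^3/\ell)$. This determines $\Delta A_-$, and the first law (\ref{first}) gives
\begin{align}
\Delta A_+(b)={}&8\pi GM\ell+\pi G^2M^2\Big[\ln\frac b\ell+\frac72-8\ln2\nonumber\\
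&\quad+O\Big(\frac{d+GM}{\ell}\Big)\Big]+O(b^{-\delta})\,.\label{nlo}
\end{align}
The constant in the first error term is a pure number. Equation (\ref{nlo}) is the next-order law asked for in \cite{BS}. The correction does not depend on the structure of the body.

Let us verify (ii) for a body that stays inside a tube $r\le R$, with $g=g_M$ outside and $4GM\le R\ll\ell$. Along a causal curve $t\mp x$ cannot decrease outside the tube. Since $t$ is a time function, it decreases by at most $2R$ between the first entry and the last exit. On the other hand, a signal can move out to transverse distance at least $R$ and then run parallel to $\vec n_\pm$. Its delay per unit length on this second leg is at most $2GMr^{-1}(1\mp x/r)^2$. Outside the tube, the horizon $H_\pm$ therefore satisfies
\begin{equation}
|t\mp x-u_\pm|\lesssim R+GM\ln(2+|x|/R)\,.
\end{equation}
No point of $\mathcal B$ lies in the tube. Its $H_-$ generator would emerge at $t=-\ell+O(R)$, which is in the interior of $J^-(p_+)$. Hence (ii) holds with $d\lesssim R+GM\ln(\ell/R)$.

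The ratio $GM\ell/R^2$ is unrestricted. It compares the surface gravity of the body with the acceleration $1/\ell$. For the Sun and an observer accelerating at $10\ \text{m/s}^2$ it is about $27$, well outside the range of \cite{AMV,BS}. The parameters that control (\ref{nlo}) are $GM/\ell\sim10^{-13}$ and $d/\ell\sim10^{-7}$.

\section{Range of validity}

The fall-off conditions (A), (B) and the predictability condition (C) are assumptions. We have not derived them from initial data. Condition (B) excludes a net electric charge. On the other hand, we need no hypothesis that energy is kept from escaping to null infinity, as is made in \cite{BS}. The flux through the cap in section III vanishes by itself.

The field equations entered (\ref{first}) and (\ref{log}) only through (B), which is a bound on the Einstein tensor far away. Both results therefore hold in any metric theory, including higher curvature gravity, for solutions that satisfy (A), (C) and that bound. Here $G$ is the coupling that normalizes the charges at infinity.

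In such a theory the entropy is not the area. Suppose that the entropy of $\mathcal B_b$ depends only on that surface, and not on the horizon to which it is assigned. Wald's expression \cite{Wald} has this property. Suppose also that the entropy density tends to $1/4G\hbar$ as the beam becomes flat. The initial entropy then cancels, and (\ref{first}) becomes
\begin{equation}
\Delta S_+-\Delta S_-=2\pi K/\hbar\,.
\end{equation}
The right side is the classical counterpart of the vacuum modular Hamiltonian of the wedge \cite{BW}. Our derivation is classical, and we do not claim an operator identity.

\section{Summary and conclusions}

We have studied the mechanics of Rindler horizons in nonlinear gravity, with the following results.

1. The area gains of two Rindler horizons differ by exactly $8\pi G$ times the boost charge, equation (\ref{first}). The law needs neither weak fields nor smooth horizons, and it reduces to that of \cite{AMV,BS} at first order. By (\ref{KPJ}), varying the observers recovers the mass, the center of mass and the angular momentum from horizon areas.

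2. The gain of one horizon grows logarithmically with the size of the patch, equation (\ref{log}). The coefficient depends only on the total mass and on its velocity along the horizon. This is why the exact law involves two horizons.

3. For a body far from the bifurcation surface, the one-sided law has the universal second-order form (\ref{nlo}), whether or not caustics are present.

It would be interesting to know whether (\ref{first}) survives as a constraint in quantum gravity, beyond the perturbative settings of \cite{CPW,FS,CF}.

\appendix*
\section{Distant rays generate the horizon}

Nearly straight rays would fail to be generators if some other path reached infinity sooner. We show that (A) and (C) exclude this.

Choose $V_1$ between $\cos(\psi/2)$ and $V_0$. For large $r_0$ the vector $\partial_t$ is timelike in $\mathcal U$, and $t+V_1r$ increases along future causal curves there. The null coordinate $u$ does not decrease.

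Consider a future causal curve from an event of $\mathcal U$ where $t+V_1r=L$ is large. It can leave $\mathcal U$ only through $u=u_1$, at a time $t\gtrsim L$. It cannot return through that boundary. Nor can it return through the others, since $t$ is bounded above on them and is a time function. Hence a causal curve from this event to $p_+$ stays in $\mathcal U$, with $u\le u_+$ and $t+V_1r\ge L$. In particular $r\gtrsim L$ along it.

Let $e$ be an event near $\mathcal B_0$ on a ray with label $|\beta|\asymp b$. Then $e\in J^-(p_+)$ and $L\gtrsim b$. Move from $e$ to the future along $\partial_t$. We leave $J^-(p_+)$ no later than $u=u_+$, so we meet a point $e'$ of $H_+$. By (C), $e'$ lies on a ray aimed at $p_+$, with some label $\beta'$.

Rays with bounded labels stay at a small angle from $\vec n_+$ while $r$ is large. The angle of $e'$ is bounded away from zero, because far points of $\mathcal B_0$ are at angles of at least $\psi/2-O(1/b)$. So $\beta'$ is large, and by section II its ray is nearly straight throughout $t+V_1r\ge0$. Since $e$ and $e'$ have the same spatial position, $\beta'=\beta+O(1)$. These rays are $C^1$-close to the flat family, so they project one-to-one onto space near $e$. Hence $e'=e$. Thus $e$ lies on $H_+$, and so does the ray to its future.

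Finally, let $e$ be a sufficiently late event on a ray with any fixed label, and construct $e'$ as before. Now $\beta'$ must be bounded, because a ray with a large label stays far from the axis. The late parts of rays with bounded labels also project one-to-one onto space, so again $e'=e$. The same arguments apply to $H_-$.

\end{document}
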